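# Valid Inference under Unmeasured Confounding via Covariate Exchangeability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Observational studies routinely argue that an unmeasured confounder is unlikely to matter more than the measured covariates do. This practice, known as benchmarking, rests on the premise that measured and unmeasured covariates are exchangeable. Whether the premise yields a valid confidence interval with finitely many, arbitrarily correlated covariates has remained open. We answer this question for linear regression. Standard benchmarks can have zero coverage under exact exchangeability. We give a closed-form interval that is valid for any number of covariates, with no assumption on their correlations or coefficients. We also find the exact threshold for informative inference. With one hidden and $T$ measured covariates whose correlation matrix has smallest eigenvalue $\lambda$, the worst-case critical error level is $(\lfloor 1/\lambda\rfloor+1)/(T+1)$. A second interval calibrates the usual leave-one-out benchmarks and attains the optimal length, constant included, in a random-coefficient model. The results extend to several hidden covariates and to biased selection of covariates. We also show that exchangeability alone cannot justify fully nonparametric benchmarking.

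## 1 Introduction

A regression estimates a causal effect only if it adjusts for every confounder, and researchers can rarely be sure that it does. A common response is to use the measured covariates as a yardstick. One drops each covariate in turn, records how much it mattered, and argues that an omitted variable would matter about as much [5, 12, 13]. The related methods of Altonji, Elder and Taber [2] and Oster [16] had over ten thousand citations between them by January 2026 [8].

The justification goes back to [2]: the measured covariates are regarded as a random selection from all the relevant ones. Turning this idea into a confidence statement has proved difficult. Existing results let the number of covariates grow and restrict the joint covariance of measured and unmeasured variables [1, 8]. Under endogenous controls, even the customary reference value of Oster's parameter is wrong [8]. McCartan and Kuriwaki [14] caution that benchmarks imply no bound on the actual confounder without an exchangeability-type assumption. This leaves a basic question: *if we grant exchangeability and nothing else, can we obtain a valid confidence interval for the effect?*

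Our approach comes from a different problem. Tan and Zrnic [17] correct inferences from synthetic data by ranking the unknown error on a new task among the errors on exchangeable historical tasks. They account for sampling noise through a counterfactual dataset that is never collected. We let each covariate play the role of a task, and we let the data with the missing column filled in play the role of the counterfactual dataset.

One obstacle is new. Every benchmark is computed from a regression that already omits the confounder, so the benchmarks are *not* exchangeable with the bias. We show that the resulting distortion can be bounded using only the measured covariates. This gives a valid interval (Theorem 1), an exact threshold for when any interval can be informative (Theorem 2), and a calibration of leave-one-out benchmarks with first-order optimal length (Theorems 3 and 4).

### 1.1 Preview of inference via covariate exchangeability

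Suppose there are $T+1$ standardized covariates and the last is hidden. Let $\pi_1,\dots,\pi_{T+1}$ be the coefficients in the regression of the treatment on all of them. None of these is observed, but they are exchangeable. With probability at least $1-k/(T+1)$, therefore, $k$ measured covariates satisfy $|\pi_j|\ge|\pi_{T+1}|$.

The coefficients that we can compute are
$$\hat\pi_j=\pi_j+\xi_j\pi_{T+1},$$
where $\xi$ comes from regressing the hidden covariate on the measured ones. The second term can cancel the first and make a strong covariate look weak. However, $\|\xi\|^2\le1/\lambda$, where $\lambda$ is the smallest eigenvalue of the *measured* correlation matrix. A hidden variable can thus mask at most $1/\lambda$ covariates as strong as itself.

Once $k>1/\lambda$, some of the evidence must remain visible. We will show that the treatment variance that the hidden covariate explains, beyond the measured ones, is at most
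$$\frac{\text{sum of the }k\text{ largest }\hat\pi_j^2}{k-1/\lambda}.$$
The same bound applies to the outcome, and the two together bound the bias.

### 1.2 Related work

**Selection on observables and unobservables.** Altonji, Conley, Elder and Taber [1] formalize random selection of covariates and obtain asymptotic coverage, using a factor model to handle correlation. Diegert, Masten and Poirier [8] study the distribution of sensitivity parameters under uniform covariate sampling. Their theorems are asymptotic and impose conditions on the full covariance matrix. These are the closest works to ours. Both allow a constant fraction of the covariates to be hidden, and Theorem 5 shows that some added condition is unavoidable when that fraction exceeds the error level. To our knowledge, no earlier procedure has finite-sample coverage under exchangeability alone.

**Sensitivity analysis and benchmarking.** Cinelli and Hazlett [5] and Diegert, Masten and Poirier [7] derive bounds that hold once the user specifies the relative strength of the confounder. Our score, the size of a covariate's contribution to the full regression, is the measure of selection used in [7]. Nonparametric benchmarks appear in [4, 15]. In all of these works the comparison between measured and unmeasured confounding is an input. We derive it, with a stated probability of error. Das and Kempe [6] use small eigenvalues to control the gain from adding regressors, but their eigenvalues involve the added variables.

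**Conformal prediction.** The rank argument is that of conformal prediction [18], applied to whole estimation problems as in [17]. Leave-one-covariate-out benchmarking resembles the jackknife, which can fail without a stability assumption [3]. In our setting, exchangeability lets us certify the required stability from the data. The passage from indistinguishable models to unbounded confidence sets follows [9, 10].

## 2 Preliminaries

We work in a real inner product space. In the *sample* version, vectors are centered data columns and $\langle u,v\rangle=u^\top v/n$. In the *population* version, they are centered random variables and the inner product is covariance.

Let $d$ be the treatment and $y$ the outcome. The covariates form *blocks*, which are subspaces $V_1,\dots,V_{T+1}$ of a common dimension $q$. A scalar covariate is a block with $q=1$. A block can also be a group of covariates, or a spline basis in an additive model. We assume that the blocks are linearly independent and that their sum does not contain $d$. The block $V_{T+1}$ is hidden.

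Each vector $v$ has a *long* and a *short* decomposition,
$$v=\sum_{j=1}^{T+1}v_j+v^\perp=\sum_{j=1}^{T}\hat v_j+\tilde v,\qquad v_j,\hat v_j\in V_j.$$
Here $v^\perp$ is orthogonal to all blocks and $\tilde v$ is orthogonal to the measured ones. Only the short decomposition is observed. Write $A(v)=\|\tilde v-v^\perp\|$ for the part of $v$ that the hidden block explains beyond the others. The long and short regression coefficients are
$$\beta_L=\frac{\langle d^\perp,y^\perp\rangle}{\|d^\perp\|^2},\qquad \beta_S=\frac{\langle\tilde d,\tilde y\rangle}{\|\tilde d\|^2}.$$
We put $e=y-\beta_Sd$. The target $\beta$ is either $\beta_L$ or a parameter that $\beta_L$ estimates.

Let $\lambda\in(0,1]$ be the largest number such that
$$\Big\|\sum_{j\le T}u_j\Big\|^2\ge\lambda\sum_{j\le T}\|u_j\|^2\qquad\text{for all }u_j\in V_j. \tag{1}$$
This quantity is observed. For $q=1$ it is the smallest eigenvalue of the measured correlation matrix.

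**Assumption 1 (Covariate exchangeability).** The joint law of $(\beta,d,y,V_1,\dots,V_{T+1})$ is invariant under permutations of the blocks.

For example, the assumption holds if an arbitrary fixed list of covariates is shuffled and the last is withheld. The covariates may differ widely in strength and may have any correlations.

We repeatedly use one fact about ranks. If $s_1,\dots,s_{T+1}$ are exchangeable, then
$$P\big(\#\{j\le T:s_j\ge s_{T+1}\}<k\big)\le\frac{k}{T+1}. \tag{2}$$
Indeed, among any $k+1$ indices, the one with the smallest score has $k$ others at least as large. So at most $k$ indices have fewer than $k$ such others.

## 3 Valid inference via covariate exchangeability

To account for sampling error, we ask that the usual test would be valid on the counterfactual complete dataset.

**Assumption 2 (Classical inference with complete data).** For known $\tau\in[0,1)$ and $\alpha_0\in[0,1)$, the vector $z=y-\beta d$ satisfies
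$$P\big(|\langle d^\perp,z^\perp\rangle|\le\tau\|d^\perp\|\|z^\perp\|\big)\ge1-\alpha_0.$$

For $\beta=\beta_L$, this holds with $\tau=\alpha_0=0$. For the treatment coefficient in a Gaussian linear model with an intercept and $K$ covariates in total, it is the ordinary $t$-test. In that case $\tau=t/\sqrt{t^2+n-K-2}$, where $t$ is the $1-\alpha_0/2$ quantile of Student's distribution with $n-K-2$ degrees of freedom.

For an integer $k$ with $1/\lambda<k\le T$, define
$$a_k(v)=\Bigg(\frac{1}{k-1/\lambda}\max_{J\subseteq[T],\,|J|=k}\ \sum_{j\in J}\|\hat v_j\|^2\Bigg)^{1/2}.$$
This is a seminorm in $v$. For $k\le1/\lambda$, set $a_k=\infty$.

> **Algorithm 1: Inference via covariate exchangeability**
>
> **Input:** $d,y,V_1,\dots,V_T$; integers $k_1,k_2\in\{0,\dots,T\}$ fixed in advance; $\tau$.
>
> 1. Compute $\lambda$, $\beta_S$, and the short decompositions of $d$ and $e$.
> 2. Set $c=\min\{a_{k_1}(d),\|\tilde d\|\}$.
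> 3. If $k_2\le1/\lambda$ or $c\,a_{k_2}(d)\ge(1-\tau)\|\tilde d\|^2$, set $h=\infty$. Otherwise set
> $$h=\frac{c\,a_{k_2}(e)+\tau\|\tilde d\|\|\tilde e\|}{(1-\tau)\|\tilde d\|^2-c\,a_{k_2}(d)}.$$
>
> **Output:** $\mathrm{CI}=[\beta_S-h,\ \beta_S+h]$.

**Theorem 1.** *Under Assumptions 1 and 2, the output of Algorithm 1 satisfies*
$$P(\beta\in\mathrm{CI})\ge1-\alpha_0-\frac{k_1+k_2}{T+1}.$$

*Proof.* For $v\in\{d,z\}$, let $E_k(v)$ be the event that $\|v_j\|\ge\|v_{T+1}\|$ for at least $k$ indices $j\le T$. Permuting the blocks permutes the long components $v_j$, so their norms are exchangeable. By (2), $E_k(v)$ fails with probability at most $k/(T+1)$.

First, we show that
$$A(v)\le a_k(v)\qquad\text{on }E_k(v). \tag{3}$$
We may assume $k>1/\lambda$. Write the projection of $v_{T+1}$ onto the measured blocks as $\sum_{j\le T}u_j$ with $u_j\in V_j$, and let $\rho$ be its norm. Projecting the long decomposition of $v$ onto the measured blocks gives
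$$\hat v_j=v_j+u_j,\qquad \|v_{T+1}\|^2=A(v)^2+\rho^2.$$
By (1), $\sum_j\|u_j\|^2\le\rho^2/\lambda$. Let $J$ consist of $k$ indices that witness $E_k(v)$. The triangle inequality yields
$$\sqrt k\,\|v_{T+1}\|\le\Big(\sum_{j\in J}\|v_j\|^2\Big)^{1/2}\le\Big(\sum_{j\in J}\|\hat v_j\|^2\Big)^{1/2}+\frac{\rho}{\sqrt\lambda}.$$
The Cauchy–Schwarz inequality yields
$$\sqrt{k-1/\lambda}\,A(v)+\frac{\rho}{\sqrt\lambda}\le\sqrt k\,\sqrt{A(v)^2+\rho^2}=\sqrt k\,\|v_{T+1}\|.$$
Combining the two displays and cancelling $\rho/\sqrt\lambda$ proves (3).

Next, we work on the intersection of $E_{k_1}(d)$, $E_{k_2}(z)$ and the event in Assumption 2. By a union bound, it has at least the probability stated in the theorem. We may assume $h<\infty$. Since $A(d)\le\|\tilde d\|$ always, (3) gives $A(d)\le c$ and $A(z)\le a_{k_2}(z)$.

Let $\delta=|\beta_S-\beta|$. We have $z=e+(\beta_S-\beta)d$ and $\langle\tilde d,\tilde e\rangle=0$. Therefore
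$$\begin{aligned}
\delta\|\tilde d\|^2=|\langle\tilde d,\tilde z\rangle|
&=\big|\langle d^\perp,z^\perp\rangle+\langle\tilde d-d^\perp,\tilde z-z^\perp\rangle\big|\\
&\le\tau\|\tilde d\|\|\tilde z\|+c\,a_{k_2}(z)\\
&\le\tau\|\tilde d\|\big(\|\tilde e\|+\delta\|\tilde d\|\big)+c\big(a_{k_2}(e)+\delta\,a_{k_2}(d)\big).
\end{aligned}$$
Rearranging gives $\delta\le h$. ∎

When $T$ is large, $k_1=k_2$ is a natural choice, and the allowance for bias is then a product of two small terms. When $T$ is small, taking $k_1=0$ puts the whole rank budget on the outcome.

**The exact threshold.** Algorithm 1 is uninformative unless $k_2>1/\lambda$. This restriction cannot be removed by any method.

For $2\le r\le T+1$, let $P_r$ be the following law of $n\ge T+4$ centered Gaussian observations with unit variances. Among the $T$ measured covariates, $r-1$ have pairwise correlation $-1/(r-1)$, and their positions are chosen at random once for the whole sample. Given those positions, the observations are independent, and all other correlations vanish, including those involving treatment and outcome. The population value of $\lambda$ is $1/(r-1)$, so $r=\lfloor1/\lambda\rfloor+1$.

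**Theorem 2.** *Let $q=1$.*

*(a) Let $\alpha<r/(T+1)$. Consider any confidence set with coverage at least $1-\alpha$ in every Gaussian linear model satisfying Assumption 1. Under $P_r$, and for every $n$, it is unbounded with probability at least $1-\alpha(T+1)/r$.*

*(b) Let $r/(T+1)<\alpha<1$. In Gaussian linear models, Algorithm 1 with $k_1=0$, $k_2=r$ and $\alpha_0=\alpha-r/(T+1)$ has coverage at least $1-\alpha$. It is bounded whenever $\lambda>1/r$ and $a_r(d)<(1-\tau)\|\tilde d\|$. Under $P_r$, its length is $O_P(n^{-1/2})$.*

Thus the same data support root-$n$ inference just above the level $r/(T+1)$, and no consistent inference just below it. The proofs of Theorems 2–6 are in Appendix A.

## 4 Extensions

### 4.1 Calibrating leave-one-out benchmarks

Algorithm 1 discards the signs of the benchmarks. With many covariates, we can use their whole distribution. Let $\beta_L^{-j}$ and $\beta_S^{-j}$ be the coefficients obtained by dropping block $j$ from the long and short regressions. Define
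$$\Delta_j=\beta_L-\beta_L^{-j}\quad(j\le T+1),\qquad \hat\Delta_j=\beta_S-\beta_S^{-j}\quad(j\le T).$$
The gaps $\Delta_j$ are exchangeable but unobserved, and $\beta_L=\beta_S+\Delta_{T+1}$. The $\hat\Delta_j$ are the benchmarks used in practice. Order statistics are taken over $j\le T$, and equal $\mp\infty$ when the index is below $1$ or above $T$.

> **Algorithm 2: Calibrated leave-one-out benchmarking**
>
> **Input:** $d,y,V_1,\dots,V_T$; integers $1\le k\le T$ and $1\le\ell\le T/2$ fixed in advance.
>
> 1. Set $a=a_k(d)$. If $k\lambda<2$ or $a\ge\|\tilde d\|$, set $\eta=\infty$ and output $\mathbb R$.
> 2. Set $h=\dfrac{a\,a_k(e)}{\|\tilde d\|^2-a^2}$, $\ \kappa=\dfrac{a^2}{\|\tilde d\|^2}$, and $\varepsilon=\sqrt{\dfrac{2q}{k\lambda^2}}$.
> 3. Set $\eta=h\,\dfrac{2\varepsilon+3\kappa}{1-\kappa}$.
>
> **Output:** $\mathrm{CI}=[\beta_S+\hat\Delta_{(\ell)}-\eta,\ \beta_S+\hat\Delta_{(T+1-\ell)}+\eta]$.

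**Theorem 3.** *Under Assumption 1, with probability at least $1-3k/(T+1)$, all but at most $3k$ indices $j\le T$ satisfy $|\hat\Delta_j-\Delta_j|\le\eta$. Moreover,*
$$P(\beta_L\in\mathrm{CI})\ge1-\frac{2\ell+9k}{T+1}.$$
*Under Assumption 2, widening each end by $\tau\|\tilde e\|/\sqrt{(1-\tau^2)(\|\tilde d\|^2-a^2)}$ gives an interval for $\beta$, at an additional error of $\alpha_0$.*

On the event in the first claim, $\mathrm{CI}$ lies inside
$$\beta_S+[\Delta_{(\ell-3k)}-2\eta,\ \Delta_{(T+1-\ell+3k)}+2\eta].$$
So it is nearly as short as the interval of an oracle who knows the long-regression gaps of all measured covariates.

To see the size of the correction, suppose that $\|d\|$, $\|y\|$ and $q$ stay bounded, and that $\lambda$ and $\|\tilde d\|$ stay bounded away from zero. All of these conditions are observable. By (1), $a_k(v)^2\le2\|v\|^2/(k\lambda)$ when $k\lambda\ge2$, and hence $\eta=O(k^{-3/2})$. Taking $k=\lceil T^{4/5}\rceil$ gives $\eta=o(1/T)$ and spends only $O(T^{-1/5})$ of the error budget on the correction.

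The resulting length cannot be improved to first order. Let $V_j$ be spanned by $w_j$, with $w_1,\dots,w_{T+1}$ orthonormal, and consider the model
$$d=T^{-1/2}\sum_jX_jw_j+d^\perp,\qquad y=T^{-1/2}\sum_jY_jw_j+y^\perp. \tag{4}$$
The pairs $(X_j,Y_j)$ are i.i.d. from a fixed bounded law, and $X_jY_j$ has a symmetric density that is nonincreasing on $(0,\infty)$. The Gram matrix of $(d^\perp,y^\perp)$ is $\Omega=I+T^{-1/2}G$. The three free entries of the symmetric matrix $G$ are uniform on $[-1/4,1/4]$, and are independent of each other and of the coefficients. For $\alpha\in(0,1)$, let $x_\alpha$ be the $1-\alpha$ quantile of $|X_1Y_1|$.

**Theorem 4.** *In model (4), every interval that is computed from the observed inner products and covers $\beta_L$ with probability at least $1-\alpha$ satisfies*
$$\liminf_{T\to\infty}\ T\,\mathbb E|\mathrm{CI}|\ge2x_\alpha.$$
*Algorithm 2 with $k=\lceil T^{4/5}\rceil$ and $\ell=\lfloor(\alpha(T+1)-9k)/2\rfloor$ satisfies $T\,\mathbb E|\mathrm{CI}|\to2x_\alpha$.*

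The lower bound also applies to procedures that know the model.

### 4.2 Several hidden covariates

Suppose that $K$ scalar covariates are exchangeable and the last $q\le K/2$ are hidden. Put $T+1=\lfloor K/q\rfloor$. Partial out the first $K-q(T+1)$ covariates, and divide the rest into consecutive groups of $q$. These blocks are exchangeable and the long residuals are unchanged, so Theorems 1 and 3 apply.

Define $P_r$ as before, now with $K-q$ measured covariates and $n\ge K+3$. Let $P_1=P_2$, the law with no correlations.

**Theorem 5.** *For $1\le r\le K-q+1$, let $\omega_r$ be the probability that exactly one of $r$ given covariates is hidden. Then $\omega_1=q/K$ and $\omega_r\ge(rq/K)(1-rq/K)$. Theorem 2(a) holds with $\omega_r$ in place of $r/(T+1)$. Conversely, if $r\ge2$ and $(r+1)/\lfloor K/q\rfloor<\alpha<1$, Algorithm 1 gives a valid interval of length $O_P(n^{-1/2})$ under $P_r$.*

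For $rq\le K/2$, the critical level is therefore of order $rq/K$. In particular, exchangeability alone never suffices when the hidden fraction $q/K$ exceeds $\alpha$.

### 4.3 Valid inference beyond exchangeability

Some confounders may be harder to measure than others. Suppose that, given $(\beta,d,y)$ and the unordered collection of blocks, each block is the hidden one with probability at most $\Gamma/(T+1)$.

The failure event in (2) says that the hidden block belongs to a set of at most $k$ blocks, and this set is determined by the conditioning variables. Its probability is thus at most $\Gamma k/(T+1)$. Our coverage proofs use exchangeability only through (2). Theorems 1 and 3 therefore hold with every error term other than $\alpha_0$ multiplied by $\Gamma$.

### 4.4 Nonparametric adjustment

Interactions offer a confounder a second way to hide. We work in the population version, with covariates $W_1,\dots,W_{T+1}$ listed in uniformly random order. Redefine
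$$v^\perp=v-\mathbb E[v\mid W_1,\dots,W_{T+1}],\qquad \tilde v=v-\mathbb E[v\mid W_1,\dots,W_T].$$
Then $\beta_L$ is the usual coefficient of the partially linear model. Let $\hat I_j(v)$ be the loss in explained variance when $W_j$ is dropped from the measured covariates.

**Theorem 6.** *Suppose that the covariates are independent given their order. Suppose also that the conditional means of $d$ and $y$ given all covariates are sums of square-integrable functions of at most $m$ covariates each.*

*(a) Theorem 1 holds for $\beta_L$, with $\tau=\alpha_0=0$, if $1/\lambda$ is replaced by $m-1$ and $\|\hat v_j\|^2$ by $\hat I_j(v)$.*

*(b) If $\alpha<m/(T+1)$, every confidence set with coverage at least $1-\alpha$ over this class is unbounded with probability at least $1-\alpha(T+1)/m$, when treatment and outcome are independent standard normals, independent of i.i.d. uniform measured covariates.*

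With unrestricted interactions, $m=T+1$, and part (b) applies at every level $\alpha<1$. Nonparametric benchmarking thus needs an assumption beyond exchangeability, however many covariates are measured.

## 5 Examples

The following examples are exact population calculations.

### 5.1 Uncorrected benchmarks can have zero coverage

Take the construction in Appendix A.1 with $r=T+1$ and any effect $b\ne0$. The sum of all the covariates reveals a confounder exactly. As $\epsilon\to0$, however, any $T$ of them become uncorrelated with treatment and outcome, while their own covariance matrix remains nonsingular.

Consequently $\beta_S$, every $\hat\Delta_j$, and every partial $R^2$ of measured covariates with treatment or outcome tend to zero. This happens whichever covariate is hidden. For small $\epsilon$, the range of the leave-one-out benchmarks has coverage zero, even after inflation by any fixed factor. So do the bounds of [5] at any fixed benchmark multiple. Those bounds are correct under their own hypothesis, but exchangeability does not imply that hypothesis. Algorithm 1 detects the problem, because $\lambda\to1/T$.

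### 5.2 How many covariates are needed?

The table gives the critical value of $T+1$ from Theorem 2.

| Measured $\lambda$ | $\alpha=0.2$ | $\alpha=0.1$ | $\alpha=0.05$ |
|---|---|---|---|
| $(1/2,\,1]$ | 10 | 20 | 40 |
| $(1/3,\,1/2]$ | 15 | 30 | 60 |
| $(1/5,\,1/4]$ | 25 | 50 | 100 |

Above the threshold, the correction can be modest. Take $T=59$ uncorrelated covariates and $\|d\|=1$, with $\|\hat d_j\|^2=\|\hat e_j\|^2=0.005$ for every $j$. Each benchmark has magnitude $0.005/0.71\approx0.0070$. With $k_1=k_2=3$, Algorithm 1 has 90% coverage and half-width $0.0075/0.6975\approx0.0108$. This is about $1.5$ times the benchmark.

## 6 Discussion

Covariate exchangeability is a strong premise. Researchers often measure the most important confounders deliberately, and some variables go unmeasured for reasons related to their importance. The user must also state how many covariates are hidden. Our results describe what follows from the premise and do not test it. Coverage is averaged over which covariates are hidden, so it gives no protection against a particular variable already suspected of being exceptional.

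Some questions remain. The constants in Theorem 3 make Algorithm 2 useful only for large $T$, and we have not shown that the rate of its correction is optimal. The lower bound on length concerns model (4) rather than every design. Finally, we treat correlation and interactions separately. A sharp threshold that combines them is open.

## A Deferred proofs

### A.1 Proof of Theorem 2

**Part (a).** Let $U_1,\dots,U_r$ be jointly Gaussian with mean zero, unit variances and pairwise correlation $-1/(r-1)$, so that $\sum_jU_j=0$. Let $C$ be an independent standard normal. For $\epsilon\in(0,1)$, define the *special* covariates
$$W_j=\sqrt{1-\epsilon^2}\,U_j+\epsilon C,\qquad j\le r.$$
Let the other covariates be independent standard normals. The full covariance matrix of the covariates is nonsingular, and $\sum_{j\le r}W_j=r\epsilon C$.

For $\theta\in\mathbb R^2$ with $\|\theta\|<1$, let the treatment–outcome pair be $\theta C+N$, where $N\sim\mathcal N(0,I-\theta\theta^\top)$ is independent of everything else. This is a Gaussian linear model. Since $C$ lies in the span of the covariates, the long residual is $N$, and
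$$\beta=-\frac{\theta_1\theta_2}{1-\theta_1^2}. \tag{5}$$
Writing $\theta_2=s\sqrt{1-\theta_1^2}$ with $|s|<1$ shows that $\beta$ can equal any real number $b$.

Shuffle the covariates uniformly, so that Assumption 1 holds. A special covariate is hidden with probability $r/(T+1)$. Given this event and the order, the observed covariance matrix converges as $\epsilon\to0$ to a nonsingular limit, which is the one defining $P_r$. Hence the conditional law of the observed sample converges to $P_r$ in total variation.

Validity implies that the conditional probability of excluding $b$ is at most $\alpha(T+1)/r$. Letting $\epsilon\to0$ gives
$$P_r(b\in\mathrm{CI})\ge1-\alpha(T+1)/r\qquad\text{for every }b\in\mathbb R.$$
By the reverse Fatou lemma, $\mathrm{CI}$ contains infinitely many positive integers with at least this probability.

**Part (b).** Coverage follows from Theorem 1. Since $k_1=0$, we have $c=\|\tilde d\|$, and the condition for boundedness is step 3 of the algorithm. Under $P_r$, as $n\to\infty$, we have $r-1/\lambda\to1$ and $\|\tilde d\|,\|\tilde e\|\to1$ in probability. The short coefficients on the covariates are $O_P(n^{-1/2})$, and $\tau=O(n^{-1/2})$. Thus $h=O_P(n^{-1/2})$. ∎

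### A.2 Proof of Theorem 3

Put $z=y-\beta_Ld$. Let $\Pi_j$ be the orthogonal projection onto the part of $\sum_{i\le T+1}V_i$ that is orthogonal to every $V_i$ with $i\ne j$. Define $\hat\Pi_j$ in the same way using only the measured blocks. All these projections have rank $q$.

For $j\le T$, the ranges of $\hat\Pi_j$ and $\Pi_{T+1}$ are orthogonal. Their sum is the part of the full span orthogonal to all blocks other than $j$ and $T+1$, so it contains the range of $\Pi_j$. We also have
$$\|\Pi_{T+1}v\|=A(v),\qquad \|\hat\Pi_jv\|=\|\hat\Pi_j\hat v_j\|\le\|\hat v_j\|.$$
Dropping block $j$ adds $\Pi_jv$ to the long residual, and adds $\hat\Pi_jv$ to the short one. Therefore
$$\Delta_j=-\frac{\langle d,\Pi_jz\rangle}{D_j},\qquad \hat\Delta_j=-\frac{\langle d,\hat\Pi_je\rangle}{\hat D_j}, \tag{6}$$
where $D_j=\|d^\perp\|^2+\|\Pi_jd\|^2$ and $\hat D_j=\|\tilde d\|^2+\|\hat\Pi_jd\|^2$.

**Step 1: three rank events.** Let the columns of $B_j$ be an orthonormal basis of $V_j$. Let $B_1^*,\dots,B_{T+1}^*$ be the dual bases within the full span, so that $B_i^\top B_j^*=\mathbb 1\{i=j\}I$. The columns of $B_j^*$ span the range of $\Pi_j$.

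The scores $\|B_j^*\|_F$ do not depend on the choice of orthonormal bases, and they are exchangeable. Let $F$ be the event that $\|B_j^*\|_F\ge\|B_{T+1}^*\|_F$ for at least $k$ indices $j\le T$. By (2), the event
$$\mathcal E=E_k(d)\cap E_k(z)\cap F$$
has probability at least $1-3k/(T+1)$. We work on $\mathcal E$, and we may assume $\eta<\infty$.

**Step 2: most projections barely move.** Write
$$B_{T+1}=\sum_{j\le T}B_j\Xi_j+NR,$$
where $N$ is an orthonormal basis of the range of $\Pi_{T+1}$ and $R$ is an invertible $q\times q$ matrix. Let $\hat B_j^*$ be the dual bases within the measured span. Checking the defining inner products gives
$$B_{T+1}^*=NR^{-\top},\qquad B_j^*=\hat B_j^*-NR^{-\top}\Xi_j^\top.$$
By (1), $\|\hat B_j^*\|_F^2\le q/\lambda$, and $\sum_j\|\Xi_jx\|^2\le\|x\|^2/\lambda$ for all $x\in\mathbb R^q$. The latter implies
$$\sum_{j\le T}\|\Xi_jR^{-1}\|_F^2\le\|R^{-1}\|_F^2/\lambda.$$
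Summing $\|B_j^*\|_F^2=\|\hat B_j^*\|_F^2+\|\Xi_jR^{-1}\|_F^2$ over $k$ indices that witness $F$, we obtain
$$k\|R^{-1}\|_F^2\le kq/\lambda+\|R^{-1}\|_F^2/\lambda.$$
Since $k\lambda\ge2$, it follows that $\|R^{-1}\|_F^2\le2q/\lambda$.

For orthogonal projections of equal finite rank, the operator norm of the difference is the sine of the largest principal angle between their ranges. Hence
$$\sigma_j:=\|\Pi_j-\hat\Pi_j\|=\|(I-\hat\Pi_j)\Pi_j\|=\|\Pi_{T+1}\Pi_j\|.$$
For any $x$, we have $\|B_j^*x\|\ge\|x\|$, because $B_j^\top B_j^*x=x$. We also have $\|\Pi_{T+1}B_j^*x\|\le\|\Xi_jR^{-1}\|_F\|x\|$. Thus $\sigma_j\le\|\Xi_jR^{-1}\|_F$, and
$$\sum_{j\le T}\sigma_j^2\le2q/\lambda^2=k\varepsilon^2.$$

Call $j$ *good* if $\sigma_j\le\varepsilon$, $\|\hat d_j\|\le a$ and $\|\hat e_j\|\le a_k(e)$. Each condition fails for fewer than $k$ indices, so at most $3k$ indices are not good.

**Step 3: good benchmarks are accurate.** The proof of Theorem 1, with $k_1=k_2=k$ and $\tau=0$, gives
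$$A(d)\le a,\qquad |\beta_L-\beta_S|\le h,\qquad A(z)\le g:=a_k(e)+ha.$$
By the definition of $h$, we have $ag=h\|\tilde d\|^2$.

For good $j$, $\|\hat\Pi_jd\|\le a$ and $\|\hat\Pi_jz\|\le g$. The projections of $d$ and $z$ onto the range of $\hat\Pi_j+\Pi_{T+1}$ therefore have norms at most $\sqrt2\,a$ and $\sqrt2\,g$. Both $\Pi_j$ and $\hat\Pi_j$ act within that range, so
$$\big|\langle d,\Pi_jz\rangle-\langle d,\hat\Pi_je\rangle\big|\le2\varepsilon ag+ha^2=h(2\varepsilon+\kappa)\|\tilde d\|^2.$$
Using $\|\tilde d\|^2=\|d^\perp\|^2+A(d)^2$, the denominators in (6) satisfy
$$D_j\ge(1-\kappa)\|\tilde d\|^2,\qquad \hat D_j\ge\|\tilde d\|^2,\qquad 0\le\hat D_j-D_j\le2a^2.$$
Finally, $|\langle d,\hat\Pi_je\rangle|\le a\,a_k(e)=h(1-\kappa)\|\tilde d\|^2$. Substituting these bounds into (6) gives
$$|\Delta_j-\hat\Delta_j|\le\frac{h(2\varepsilon+\kappa)}{1-\kappa}+2\kappa h\le\eta.$$
This proves the first claim.

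**Step 4: coverage.** Suppose that $\mathcal E$ holds and $\Delta_{T+1}>\hat\Delta_{(T+1-\ell)}+\eta$. Then at least $T+1-\ell-3k$ good indices satisfy $\Delta_j<\Delta_{T+1}$. So fewer than $\ell+3k$ indices $j\le T$ satisfy $\Delta_j\ge\Delta_{T+1}$. By (2), this has probability at most $(\ell+3k)/(T+1)$. The lower endpoint is handled in the same way. Adding the probability that $\mathcal E$ fails gives $(2\ell+9k)/(T+1)$.

For the last claim, write $(y-\beta d)^\perp=z^\perp+(\beta_L-\beta)d^\perp$. The two terms are orthogonal. Also $\|z^\perp\|\le\|\tilde e\|$, since the long regression minimizes over a larger space. On the event in Assumption 2, it follows that
$$|\beta_L-\beta|\,\|d^\perp\|\le\frac{\tau\|\tilde e\|}{\sqrt{1-\tau^2}}.$$
On $\mathcal E$ we have $\|d^\perp\|^2\ge\|\tilde d\|^2-a^2$, which completes the proof. ∎

### A.3 Proof of Theorem 4

Write $(X,Y)=(X_{T+1},Y_{T+1})$. The observed inner products are equivalent to the pairs $(X_j,Y_j)_{j\le T}$ together with
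$$\tilde\Omega=\Omega+T^{-1}(X,Y)^\top(X,Y).$$
Given $(X,Y)$, the free entries of $\tilde\Omega$ are uniform on a cube of side $T^{-1/2}/2$, translated by $O(1/T)$. The joint law of $(X,Y)$ and the observations is therefore within $O(T^{-1/2})$ in total variation of the product of its marginals.

Since $\tilde\Omega=I+O(T^{-1/2})$ and $\beta_S=\tilde\Omega_{12}/\tilde\Omega_{11}$, we have, uniformly over all outcomes,
$$T(\beta_L-\beta_S)=-\frac{X(Y-\beta_SX)}{\tilde\Omega_{11}-X^2/T}=-XY+O(T^{-1/2}).$$
Let $\psi(s)=P(|XY|\le s/2)$. By the assumption on the density, $\psi$ is continuous and concave, and $-XY$ falls in any interval of length $s$ with probability at most $\psi(s)$. Passing to the product law and applying Jensen's inequality, we obtain
$$1-\alpha\le\mathbb E\,\psi\big(T|\mathrm{CI}|+o(1)\big)+o(1)\le\psi\big(T\,\mathbb E|\mathrm{CI}|+o(1)\big)+o(1).$$
Because $\psi(s)<1-\alpha$ for $s<2x_\alpha$, the lower bound follows.

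For Algorithm 2, we have $\lambda=1$, bounded $\|d\|$ and $\|y\|$, and $\|\tilde d\|\to1$. Thus $T\eta\to0$ uniformly over outcomes. By (6), $T\hat\Delta_j=-X_jY_j+O(T^{-1/2})$, also uniformly. Since $\ell/T\to\alpha/2$ and the density is positive near $\pm x_\alpha$, the two scaled order statistics converge in probability to $-x_\alpha$ and $x_\alpha$. They are bounded, so their expectations converge as well. ∎

### A.4 Proof of Theorem 5

A given covariate is hidden with probability $q/K$. Conditionally on this, any other is hidden with probability $(q-1)/(K-1)\le q/K$. A union bound gives $\omega_r\ge(rq/K)(1-rq/K)$.

For the impossibility claim, repeat Appendix A.1, conditioning on exactly one special covariate being hidden. For $r=1$, take $W_1=C$.

For the converse, the eigenvalues of the measured covariance matrix under $P_r$ lie in $[1/(r-1),\,r/(r-1)]$. This remains true after partialling out covariates, because the inverse of a Schur complement is a principal submatrix of the inverse. For any grouping, (1) then holds in the population with constant $1/r$. Take $k_1=0$, $k_2=r+1$ and $\alpha_0=\alpha-(r+1)/\lfloor K/q\rfloor$, and argue as in Theorem 2(b). ∎

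### A.5 Proof of Theorem 6

**Part (a).** For $v\in\{d,z\}$, write the conditional mean given all covariates in its orthogonal decomposition $\sum_Mv_M$ [11]. Here $M$ ranges over nonempty subsets of $[T+1]$ of size at most $m$, and $v_M$ depends only on the covariates in $M$.

The scores $I_j=\sum_{M\ni j}\|v_M\|^2$ are exchangeable. Moreover,
$$I_{T+1}=A(v)^2,\qquad \hat I_j(v)=\sum_{M\ni j,\ T+1\notin M}\|v_M\|^2.$$
Each difference $I_j-\hat I_j(v)$ is nonnegative, and
$$\sum_{j\le T}\big(I_j-\hat I_j(v)\big)=\sum_{M\ni T+1}(|M|-1)\|v_M\|^2\le(m-1)I_{T+1}.$$
If $I_j\ge I_{T+1}$ for all $j$ in a set $J$ of size $k$, then
$$(k-m+1)A(v)^2\le\sum_{j\in J}\hat I_j(v).$$
This is (3) for the modified $a_k$. The modified $a_k$ is still a seminorm, since each $\hat I_j^{1/2}$ is one. The rest of the proof of Theorem 1 is unchanged.

**Part (b).** Let the $W_j$ be i.i.d. uniform on $[0,1]$, and let $\Phi$ be the standard normal distribution function. Put
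$$C=\Phi^{-1}\big((W_1+\dots+W_m)\bmod1\big).$$
Generate treatment and outcome from $C$ as in Appendix A.1, and shuffle the covariates. Then $\beta_L$ is given by (5) and can take any real value.

With probability $m/(T+1)$, one of the $m$ covariates that define $C$ is hidden. In that case $C$ is independent of the measured covariates, and the observed law is exactly the one in the statement. The argument of Appendix A.1 now applies, with no limit required. ∎
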